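\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}
\newcommand{\DAG}{\textsf{\textup{DAG}}}
\newcommand{\MEC}{\textsf{\textup{MEC}}}

\begin{document}

\title[A short proof that \MEC{}s of random \DAG{}s are small]
{A short proof that Markov equivalence classes of random directed acyclic graphs are small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Observational data identify a directed acyclic graph only up to Markov equivalence. Schmid and Sly proved that the size of the equivalence class of a uniformly random directed acyclic graph has super-polynomial tails. We give a short proof, which consists of two union bounds in the lexicographic topological order and a count of covered edges. It shows that the size exceeds $t$ with probability at most $K\exp(-c(\log t/\log\log t)^2)$. This is optimal up to the constants, and answers a question of Schmid and Sly. We also give short proofs of their limit theorems for the number of non-collider edges and the number of equivalence classes.
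\end{abstract}
\maketitle

\section{Introduction}\label{sec:Introduction}

Two directed acyclic graphs (\DAG{}s) encode the same conditional independence relations exactly when they have the same undirected edges and the same $v$-structures \cite{VP}. They are then said to lie in the same \textbf{Markov equivalence class} (\MEC{}), and observations alone cannot tell them apart. How much ambiguity does this leave for a typical graph?

A class on $n$ vertices can have $n!$ members, but enumeration for $n\leq 10$ shows an average class size below four \cite{GP}. Schmid and Sly \cite{SS} explained this. Their main theorem is a super-polynomial tail bound, uniform in $n$, for the size of the class of a uniformly chosen \DAG{}. In this paper, we prove that theorem from first principles, and with the optimal rate of decay. The main idea is to look at all members of a class at once: if a class is large and has few non-collider edges, then \emph{at least half of its members} have many covered edges. Graphs with many covered edges are rare by a union bound, so such classes are rare too.

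\subsection{Model and results}\label{sec:Results}

Let $\D_n$ be the set of \DAG{}s on $[n]:=\{1,\dots,n\}$, and write $\P_n$ and $\E_n$ for probability and expectation when $G$ is uniform in $\D_n$. For an edge $u\to v$, we call $v$ its \textbf{head} and $u$ a \textbf{parent} of $v$. A \textbf{$\boldsymbol v$-structure} is a pair of edges $u\to v\leftarrow w$ with $u$ and $w$ distinct and not adjacent. The \textbf{skeleton} of $G$ is its underlying undirected graph, and the class $M(G)$ consists of the \DAG{}s sharing the skeleton and the $v$-structures of $G$. An edge lying in no $v$-structure is a \textbf{non-collider edge}, and $C(G)$ is the set of these edges.

\begin{theorem}\label{thm:Tails}
There are constants $c,K>0$ such that for all $n\in\N$ and $t\geq 16$,
\begin{equation}\label{eq:Tails}
\P_n(|M(G)|>t)\leq K\exp\bigg(-c\Big(\frac{\log t}{\log\log t}\Big)^2\bigg).
\end{equation}
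Consequently, for each $\alpha\in(0,1)$ there is a constant $K_\alpha$ such that for all $n\in\N$ and $t\geq1$,
\begin{equation}\label{eq:Alpha}
\P_n(|M(G)|>t)\leq K_\alpha\exp\big(-(\log t)^{1+\alpha}\big),
\end{equation}
and $\sup_n\E_n[|M(G)|^k]<\infty$ for each $k\in\N$.
\end{theorem}

Theorem 1.1 of \cite{SS} is \eqref{eq:Alpha} with $\alpha=1/20$, together with the moment bound, and it is asked there whether $\alpha$ can be taken arbitrarily close to $1$. Thus the answer is yes. Remark~\ref{rem:Sharp} shows that only the constants in \eqref{eq:Tails} can be improved.

Our estimates also lead quickly to the other two theorems of \cite{SS}.

\begin{theorem}\label{thm:NonCollider}
As $n\to\infty$, the law of $|C(G)|$ under $\P_n$ converges to a probability measure on $\{0,1,2,\dots\}$, and this measure gives positive mass to $0$.
\end{theorem}

A \DAG{} is \textbf{essential} if its class has no other member.

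\begin{theorem}\label{thm:Ratios}
Let $\mathcal M_n$ be the set of \MEC{}s on $[n]$, and $\mathcal M_n^{\textup{Ess}}$ the set of classes of essential \DAG{}s. Then the limits
\[
c_{\textup{MEC}}:=\lim_{n\to\infty}\frac{|\mathcal M_n|}{|\D_n|}
\qquad\text{and}\qquad
c_{\textup{Ess}}:=\lim_{n\to\infty}\frac{|\mathcal M^{\textup{Ess}}_n|}{|\D_n|}
\]
exist and are positive.
\end{theorem}

The proof of Theorem~\ref{thm:Tails} uses no outside result. Theorems~\ref{thm:NonCollider} and~\ref{thm:Ratios} use one, the classical asymptotic formula \eqref{eq:RS} for $|\D_n|$.

\subsection{Related work}\label{sec:Related}

The only earlier proof of a bound of the form \eqref{eq:Alpha} that we know is the one in \cite{SS}. It decomposes the graph into a tower of layers, estimates the layer sizes, and bounds $|M(G)|$ through the chain components of the essential graph. It then sorts the vertices into good and bad ones according to four conditions, and controls the non-collider edges between the different types. The limit theorems in \cite{SS} use regeneration points of the tower, a central limit theorem of McKay \cite{McK}, exponential tilting and a local limit theorem. We need none of these tools. We do keep three ideas from \cite{SS}: to gain independence by conditioning on a canonical structure of the graph, to locate the non-collider edges near the sources, and to delete the edges near the sources in order to prove that the limits are positive.

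Covered edges and Lemma~\ref{lem:Chickering} are due to Chickering \cite[Lemma 2]{Chi}, whose short argument we include. Choo, Shiragur and Bhattacharyya \cite{CSB} use covered edges to single out a \DAG{} within its class by interventions. Katz, Shanmugam, Squires and Uhler \cite{KSSU} study a different model, in which the vertex order is fixed and the forward edges are independent, and prove that the expectation of $\log|M(G)|$ converges. Their paper contains analogues of Lemmas~\ref{lem:NonCollider} and~\ref{lem:Sink}. For sparse random \DAG{}s and for preferential attachment, see \cite{JES} and \cite{ES}.

The inclusion--exclusion in Section~\ref{sec:Limits} adapts Robinson's method for counting \DAG{}s \cite{Rob}. Essential \DAG{}s were enumerated asymptotically by Wagner \cite{Wag} using generating functions. As far as we know, the new ingredients in the proof of Theorem~\ref{thm:Tails} are the conditioning on the lexicographic order and the averaging over a class in Section~\ref{sec:Averaging}.

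\subsection{Outline of the paper}

Section~\ref{sec:Order} shows that the parent sets become independent once the lexicographic order is fixed. Section~\ref{sec:Edges} deduces tail bounds for the numbers of non-collider edges and of covered edges. In Section~\ref{sec:Size}, we combine the two bounds to prove Theorem~\ref{thm:Tails}. Section~\ref{sec:Limits} treats Theorems~\ref{thm:NonCollider} and~\ref{thm:Ratios}.

\section{Lexicographic decomposition of \DAG{}s}\label{sec:Order}

We list the vertices of $G\in\D_n$ by repeatedly removing the source with the smallest label. That is, $v_i$ is the smallest vertex outside $\{v_1,\dots,v_{i-1}\}$ whose parents all lie in $\{v_1,\dots,v_{i-1}\}$. We call $\pi(G):=(v_1,\dots,v_n)$ the \textbf{lexicographic order} of $G$. All edges point forward in this order, so $G$ is described by $\pi(G)$ and the \textbf{parent sets}
\[
P_j:=\{i\colon v_i\to v_j\}\subseteq[j-1],\qquad j\in[n].
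\]
Every permutation $\pi$ of $[n]$ occurs as a lexicographic order, for instance for the graph containing all forward edges. We write $\P^\pi$ and $\E^\pi$ for $\P_n$ and $\E_n$ conditioned on $\pi(G)=\pi$.

\begin{lemma}\label{lem:Order}
Under $\P^\pi$, the sets $P_1,\dots,P_n$ are independent. Each $P_j$ is uniform on a family $\F_j$ of subsets of $[j-1]$, which includes all subsets containing $j-1$. In particular,
\begin{align}
\P^\pi(P_j=S)&\leq 2^{2-j}&&\text{for all }S\subseteq[j-1],\label{eq:Atom}\\
\P^\pi(i\notin P_j)&\geq 1/4&&\text{for all }1\leq i\leq j-2.\label{eq:Missing}
\end{align}
\end{lemma}

\begin{proof}
Fix $\pi=(v_1,\dots,v_n)$. The \DAG{}s whose edges point forward in $\pi$ correspond bijectively to the sequences of sets $P_j\subseteq[j-1]$. Such a graph has lexicographic order $\pi$ if and only if at no step $i$ a vertex smaller than $v_i$ is available for removal. This means that
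\[
P_j\not\subseteq[i-1]\qquad\text{whenever $i<j$ and $v_j<v_i$.}
\]
Each of these conditions concerns a single set $P_j$, and it holds if $j-1\in P_j$. Hence the admissible sequences form a product $\F_1\times\dots\times\F_n$ of the stated kind, with $\F_1=\{\emptyset\}$. Now \eqref{eq:Atom} follows from $|\F_j|\geq 2^{j-2}$. For \eqref{eq:Missing}, note that $|\F_j|\leq2^{j-1}$, and that $\F_j$ includes the $2^{j-3}$ sets which contain $j-1$ but not $i$.
\end{proof}

\section{Counting non-collider edges and covered edges}\label{sec:Edges}

Both estimates of this section are proved under $\P^\pi$, uniformly in $\pi$, and so they hold under $\P_n$. Let $N_j$ be the event that $v_j$ is the head of a non-collider edge.

\begin{lemma}\label{lem:NonCollider}
For all $j\in[n]$, we have $\P_n(N_j)\leq 3j(7/8)^j$. Hence there is a constant $K_1$ such that for all $n,L\in\N$,
\begin{equation}\label{eq:NonCollider}
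\P_n\Big(|C(G)|>\tbinom L2\Big)\leq\P_n\Big(\bigcup_{L<j\leq n}N_j\Big)\leq K_1(9/10)^L.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\pi$ and $i<j$. The number of $k\in[j-1]\setminus\{i\}$ for which $v_k$ is not adjacent to $v_i$ is
\[
Z:=(i-1-|P_i|)+\sum_{i<k<j}\one\{i\notin P_k\}.
\]
The graph has the non-collider edge $v_i\to v_j$ exactly when $P_j$ contains $i$ and none of these $Z$ indices. This leaves $2^{j-2-Z}$ possibilities for $P_j$. By \eqref{eq:Atom}, the conditional probability of this event given $P_1,\dots,P_{j-1}$ is at most $2^{-Z}$.

The terms of $Z$ are independent. By \eqref{eq:Atom} and the binomial theorem, the first term contributes a factor of at most $2^{2-i}(3/2)^{i-1}=2(3/4)^{i-1}$ to $\E^\pi[2^{-Z}]$. By \eqref{eq:Missing}, each term with $k\geq i+2$ contributes at most $7/8$. Therefore
\[
\E^\pi[2^{-Z}]\leq 2(3/4)^{i-1}(7/8)^{j-i-2}\leq 2(7/8)^{j-3}\leq 3(7/8)^j,
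\]
and a sum over $i$ gives the first claim. If no $N_j$ with $j>L$ occurs, then every non-collider edge joins two of $v_1,\dots,v_L$. A sum over $j>L$ gives \eqref{eq:NonCollider}, since $7/8<9/10$.
\end{proof}

An edge $u\to v$ is \textbf{covered} if the parents of $v$ are exactly $u$ and the parents of $u$. Let $A(G)$ be the set of covered edges, with their directions. Note that $A(G)\subseteq C(G)$.

\begin{lemma}\label{lem:Covered}
There is a constant $K_2$ such that for all $n,m\in\N$,
\[
\P_n(|A(G)|\geq m)\leq K_2\,2^{-m^2/4}.
\]
\end{lemma}

\begin{proof}
The graph has the covered edge $v_i\to v_j$ exactly when $P_j=P_i\cup\{i\}$. In that case $i=\max P_j$, so distinct covered edges have distinct heads. Given $\pi$ and $P_1,\dots,P_{j-1}$, the vertex $v_j$ is such a head with probability at most $4j2^{-j}$, by \eqref{eq:Atom}. Any $m$ distinct positive integers sum to at least $m^2/2$, so
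\[
\P^\pi(|A(G)|\geq m)\leq\sum_{\substack{J\subseteq[n]\\|J|=m}}\prod_{j\in J}4j2^{-j}
\leq 2^{-m^2/4}\prod_{j=1}^\infty\big(1+4j2^{-j/2}\big).
\]
The infinite product converges.
\end{proof}

\section{The size of the \MEC{} of a uniformly sampled \DAG{}}\label{sec:Size}

We prove Theorem~\ref{thm:Tails} in the following form.

\begin{proposition}\label{pro:Main}
For all integers $n\geq1$ and $m\geq2$,
\[
\P_n\big(|M(G)|\geq m^{4m}\big)\leq(K_1+2K_2)(9/10)^{m^2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:Tails} from Proposition~\ref{pro:Main}]
For large $t$, set $m:=\lfloor\log t/(4\log\log t)\rfloor$. Then $m^{4m}\leq(\log t)^{4m}\leq t$, and \eqref{eq:Tails} follows. Enlarging $K$ covers the remaining bounded range of $t$. For $\alpha<1$, we have $(\log t)^{1+\alpha}=o((\log t/\log\log t)^2)$, which gives \eqref{eq:Alpha}. Integrating \eqref{eq:Alpha} against $kt^{k-1}\,dt$ bounds the moments.
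\end{proof}

\subsection{Identifying a \DAG{} by its covered edges}

We need one deterministic fact about Markov equivalence.

\begin{lemma}[Chickering]\label{lem:Chickering}
If $G'\in M(G)$ and $G'\neq G$, then some covered edge of $G$ is reversed in $G'$. In particular, the map $G\mapsto A(G)$ is injective on every \MEC{}.
\end{lemma}

\begin{proof}
Among the edges $u\to v$ of $G$ which are reversed in $G'$, choose one with $v$ as early as possible in $\pi(G)$, and then with $u$ as late as possible. We show that it is covered in $G$.

Suppose that $w\to u$ in $G$. This edge is not reversed, since $u$ precedes $v$. So $w\to u\leftarrow v$ appears in $G'$ but not in $G$, and cannot be a $v$-structure. Hence $w$ and $v$ are adjacent, and $w\to v$ in $G$ because $w$ precedes $v$.

Conversely, suppose that $w\to v$ in $G$ with $w\neq u$. Then $u\to v\leftarrow w$ appears in $G$ but not in $G'$, so $u$ and $w$ are adjacent. If $u\to w$ in $G$, then $w$ lies between $u$ and $v$ in the order. By our choice, neither $u\to w$ nor $w\to v$ is then reversed, and $G'$ contains the cycle $u\to w\to v\to u$. This is impossible, so $w\to u$ in $G$.
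\end{proof}

\subsection{Averaging over a class}\label{sec:Averaging}

It remains to put the three lemmas together.

\begin{proof}[Proof of Proposition~\ref{pro:Main}]
Set $L:=m^2$. All members of a \MEC{} have the same non-collider edges, up to direction. Consider a class with at least $m^{4m}$ members and at most $\binom L2$ non-collider edges. The covered edges of its members all come from one common set of at most $2\binom L2\leq L^2-1$ directed edges. A subset of this set with fewer than $m$ elements can be written as a list of length $m-1$, padded with blanks. So by Lemma~\ref{lem:Chickering}, the number of members with fewer than $m$ covered edges is at most
\[
(L^2)^{m-1}=m^{4m-4}\leq\tfrac12m^{4m}.
\]
Thus at least half of the members of the class have $m$ or more covered edges. Summing over all such classes, and using that $\P_n$ is uniform, we get
\[
\P_n\big(|M(G)|\geq m^{4m}\big)\leq\P_n\Big(|C(G)|>\tbinom L2\Big)+2\,\P_n(|A(G)|\geq m).
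\]
Now apply Lemmas~\ref{lem:NonCollider} and~\ref{lem:Covered}, noting that $2^{-1/4}<9/10$.
\end{proof}

This completes the proof of Theorem~\ref{thm:Tails}.

\begin{remark}\label{rem:Sharp}
Let $n\geq m$. Since $[j-1]\in\F_j$ for all $j$, Lemma~\ref{lem:Order} shows that $v_1,\dots,v_m$ span a clique with probability at least $\prod_{j\leq m}2^{1-j}$. No edge enters this clique from outside, so each of its $m!$ acyclic orientations gives a \DAG{} with the same $v$-structures as $G$. Hence
\[
\P_n(|M(G)|\geq m!)\geq2^{-\binom m2}.
\]
For $t=m!-1$, we have $\log t/\log\log t\sim m$ as $m\to\infty$. So the exponent in \eqref{eq:Tails} has the right order, and \eqref{eq:Alpha} fails for $\alpha=1$. The example of a clique is already noted in \cite{SS}.
\end{remark}

\section{Convergence of the number of \MEC{}s per \DAG{}}\label{sec:Limits}

We turn to Theorems~\ref{thm:NonCollider} and~\ref{thm:Ratios}. In this section, \DAG{}s may have any finite vertex set, and $\D_0$ consists of the empty graph. We write $G[S]$ for the subgraph induced on $S$, and $G-S$ for the subgraph induced on its complement.

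\subsection{Sinks and ancestral sets}

Call a sink \textbf{rigid} if it is not the head of a non-collider edge.

\begin{lemma}\label{lem:Sink}
If $v$ is a rigid sink of $G$, then $C(G-v)=C(G)$ and $|M(G-v)|=|M(G)|$.
\end{lemma}

\begin{proof}
The $v$-structures at a vertex depend only on its parents and the adjacencies between them. A sink is not a parent of any vertex, which gives the first claim. All edges at $v$ lie in $v$-structures, so $v$ is a sink with the same parents in every member of $M(G)$. Deleting $v$ is therefore a map from $M(G)$ to $M(G-v)$, and attaching $v$ as a sink with these parents is its inverse.
\end{proof}

Set $a_n:=|\D_n|/\big(n!\,2^{\binom n2}\big)$. Robinson \cite{Rob} and Stanley \cite{Sta} proved that there is a constant $\rho\approx1.488$ such that
\begin{equation}\label{eq:RS}
a_n\rho^n\ \text{ converges to a limit in }(0,\infty).
\end{equation}
It follows that the weights $w_{n,k}:=a_ka_{n-k}/a_n$ satisfy
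\begin{equation}\label{eq:Weights}
\sup_{0\leq k\leq n<\infty}w_{n,k}<\infty\qquad\text{and}\qquad\lim_{n\to\infty}w_{n,k}=a_k\rho^k.
\end{equation}
A vertex set is \textbf{ancestral} if it contains the parents of all its elements. A given \DAG{} on a $k$-element set $S\subseteq[n]$ has exactly $2^{k(n-k)}|\D_{n-k}|$ extensions to a graph in $\D_n$ in which $S$ is ancestral. Hence every isomorphism invariant function $g$ on \DAG{}s satisfies
\begin{equation}\label{eq:Ancestral}
\E_n\Big[\sum_{S\text{ ancestral}}g(G[S])\Big]
=\sum_{k=0}^n\binom nk\frac{2^{k(n-k)}|\D_{n-k}||\D_k|}{|\D_n|}\,\E_k[g]
=\sum_{k=0}^nw_{n,k}\,\E_k[g].
\end{equation}

\begin{lemma}\label{lem:Sources}
Let $s(G)$ be the number of sources of $G$. Then $B:=\sup_n\E_n[4^{s(G)}]$ is finite. The number of sinks has the same law as $s(G)$.
\end{lemma}

\begin{proof}
The sets of sources are exactly the ancestral sets spanning no edge, and the sum of $3^{|S|}$ over these sets is $4^{s(G)}$. So \eqref{eq:Ancestral} gives $\E_n[4^{s(G)}]=\sum_{k\leq n}w_{n,k}3^k/|\D_k|$. This is bounded, by \eqref{eq:Weights} and $|\D_k|\geq2^{\binom k2}$. Reversing all edges exchanges sources and sinks.
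\end{proof}

\subsection{Existence and positivity of the limits}

All the limits come from one inclusion--exclusion formula, which also expresses them as explicit series.

\begin{proposition}\label{pro:Limit}
Let $f(G)$ be a function of $|M(G)|$ and $|C(G)|$ with values in $[0,1]$, and define
\[
g(G):=\sum_{T\subseteq\,\textup{sinks}(G)}(-1)^{|T|}f(G-T).
\]
Then $\lim_{n\to\infty}\E_n[f]=\sum_{k\geq0}a_k\rho^k\,\E_k[g]$, and the series converges absolutely.
\end{proposition}

\begin{proof}
Consider the pairs $(S,T)$ with $S$ ancestral in $G$ and $T$ a set of sinks of $G[S]$. Setting $R=S\setminus T$ maps them bijectively to the pairs $(R,T)$ with $R$ ancestral and $T$ a set of sources of $G-R$. Therefore
\[
\sum_{S\text{ ancestral}}g(G[S])=\sum_{R\text{ ancestral}}f(G[R])\sum_{T\subseteq\,\textup{sources}(G-R)}(-1)^{|T|}=f(G),
\]
because the inner sum vanishes unless $G-R$ is empty. By \eqref{eq:Ancestral},
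\begin{equation}\label{eq:Expansion}
\E_n[f]=\sum_{k=0}^nw_{n,k}\,\E_k[g].
\end{equation}

Suppose that $G$ has a rigid sink $v$. It remains a rigid sink after deleting any set $T$ of other sinks. By Lemma~\ref{lem:Sink}, the terms of $g(G)$ for $T$ and $T\cup\{v\}$ cancel, so $g(G)=0$. For $G\in\D_k$ with $k\geq1$, the last vertex $v_k$ is a rigid sink unless $N_k$ occurs. The Cauchy--Schwarz inequality and Lemmas~\ref{lem:NonCollider} and~\ref{lem:Sources} now give
\[
|\E_k[g]|\leq\E_k\big[2^{|\textup{sinks}(G)|}\one_{N_k}\big]\leq\big(3Bk(7/8)^k\big)^{1/2}.
\]
This is summable in $k$, so \eqref{eq:Weights} and dominated convergence in \eqref{eq:Expansion} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:NonCollider} and~\ref{thm:Ratios}]
By Proposition~\ref{pro:Limit}, the quantities
\[
\frac{|\mathcal M_n|}{|\D_n|}=\E_n\Big[\frac1{|M(G)|}\Big],\qquad
\frac{|\mathcal M_n^{\textup{Ess}}|}{|\D_n|}=\P_n(|M(G)|=1),\qquad
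\P_n(|C(G)|=r)
\]
converge, the last one for every integer $r\geq0$. The laws of $|C(G)|$ are tight by \eqref{eq:NonCollider}, so their limit is a probability measure. A graph without non-collider edges is essential, whence
\[
c_{\textup{MEC}}\geq c_{\textup{Ess}}\geq\lim_{n\to\infty}\P_n(C(G)=\emptyset).
\]
It remains to show that the last limit is positive.

By \eqref{eq:NonCollider}, we can fix $L$ such that for every $n\geq L$, at least half of the graphs $G\in\D_n$ have all their non-collider edges inside $S:=\{v_1,\dots,v_L\}$. For such a graph, let $G'$ be obtained by deleting all edges inside $S$. Since $S$ is ancestral, its vertices are sources of $G'$. Every remaining edge has its head outside $S$, so it lies in a $v$-structure of $G$, and this $v$-structure survives in $G'$. Thus $C(G')=\emptyset$.

We can recover $G$ from $G'$, $S$ and $G[S]$, so each $G'$ arises from at most $2^{s(G')}|\D_L|$ graphs. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:Sources},
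\[
\frac12\leq|\D_L|\,\E_n\big[2^{s(G)}\one\{C(G)=\emptyset\}\big]\leq|\D_L|\big(B\,\P_n(C(G)=\emptyset)\big)^{1/2}.
\]
Hence $\P_n(C(G)=\emptyset)\geq1/(4B|\D_L|^2)$ for all $n\geq L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chi} D.~M. Chickering. A transformational characterization of equivalent Bayesian network structures. In \emph{Proceedings of the Eleventh Conference on Uncertainty in Artificial Intelligence}, 1995. arXiv:1302.4938.

\bibitem{CSB} D.~Choo, K.~Shiragur, and A.~Bhattacharyya. Verification and search algorithms for causal DAGs. arXiv:2206.15374, 2022.

\bibitem{ES} R.~Engel and D.~Schmid. Markov equivalence class sizes of affine preferential attachment graphs. arXiv:2612.04250, 2026.

\bibitem{GP} S.~B. Gillispie and M.~D. Perlman. Enumerating Markov equivalence classes of acyclic digraph models. In \emph{Proceedings of the Seventeenth Conference on Uncertainty in Artificial Intelligence}, 2001. arXiv:1301.2272.

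\bibitem{JES} E.~Jahn, F.~Eberhardt, and L.~J. Schulman. Lower bounds on the size of Markov equivalence classes. arXiv:2506.20933, 2025.

\bibitem{KSSU} D.~Katz, K.~Shanmugam, C.~Squires, and C.~Uhler. Size of interventional Markov equivalence classes in random DAG models. arXiv:1903.02054, 2019.

\bibitem{McK} B.~D. McKay. On the shape of a random acyclic digraph. \emph{Math. Proc. Cambridge Philos. Soc.}, 106:459--465, 1989.

\bibitem{Rob} R.~W. Robinson. Counting labeled acyclic digraphs. In \emph{New Directions in the Theory of Graphs}, pages 239--273. Academic Press, 1973.

\bibitem{SS} D.~Schmid and A.~Sly. On the number and size of Markov equivalence classes of random directed acyclic graphs. arXiv:2209.04395, 2022.

\bibitem{Sta} R.~P. Stanley. Acyclic orientations of graphs. \emph{Discrete Math.}, 5:171--178, 1973.

\bibitem{VP} T.~Verma and J.~Pearl. Equivalence and synthesis of causal models. In \emph{Proceedings of the Sixth Conference on Uncertainty in Artificial Intelligence}, 1990.

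\bibitem{Wag} S.~Wagner. Asymptotic enumeration of extensional acyclic digraphs. \emph{Algorithmica}, 66:829--847, 2013.

\end{thebibliography}

\end{document}
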